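\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\st}{\operatorname{st}}

\begin{document}

\title{Polynomial time approximation schemes for the traveling repairman problem with any number of repairmen and depots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a deterministic polynomial time $(1+\eps)$-approximation algorithm for the $k$-repairman problem in the Euclidean plane and on edge-weighted trees, where $k$ is part of the input. Each repairman may have his own depot, and the jobs may have arbitrary weights, release dates and service times. Approximation schemes were known for constant $k$. For unbounded $k$, the best ratios we know of in these spaces are those for general metrics: $7.183$ for one depot and $8.497$ for many. Our result contains both the existence of a scheme for one repairman and the existence of a scheme for the parallel machine problem $P|r_j|\sum w_jC_j$.

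The algorithm uses a greedy reduction, valid in every metric space, to a problem of collecting rewards within one time horizon. We solve that problem by dynamic programs that control only the total work of groups of repairmen. The work is divided among the individual repairmen afterwards. The same method gives an approximation scheme for the min-max multiple TSP in the plane with any number of salesmen at a common depot. For minor-free graphs and doubling metrics we obtain a randomized quasi-polynomial time scheme for the $k$-repairman problem.
\end{abstract}

\section{Introduction}

In the traveling repairman problem (TRP), or minimum latency problem, a repairman visits clients in a metric space and wants their average waiting time to be small. A service company has more than one repairman. It has a fleet, spread over many depots, and the fleet grows with the number of clients. The company has to decide who serves each client as well as the order of the visits. We call this the \emph{fleet TRP}. It is also known as the multi-depot $k$-repairman problem.

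For one repairman, Blum et al.~\cite{Blum} gave the first constant approximation ratio in general metrics, and Chaudhuri et al.~\cite{CGRT} obtained the ratio $3.59$. The problem is NP-hard even on trees~\cite{Sitters02}. For trees and the Euclidean plane, Arora and Karakostas~\cite{AK} gave a quasi-polynomial time approximation scheme and Sitters~\cite{Sitters13} gave a polynomial time approximation scheme (PTAS). The journal version~\cite{Sitters21} also covers arbitrary weights and planar graphs. Skachkov and Dorn~\cite{SD} recently obtained an efficient PTAS in every fixed dimension.

Sitters~\cite{Sitters13} observes that his scheme extends to a constant number $k$ of repairmen. Much less is known if $k$ is part of the input. Constant ratios were given by Fakcharoenphol, Harrelson and Rao~\cite{FHR} for one depot and by Chekuri and Kumar~\cite{CK} for many depots. Post and Swamy~\cite{PS} improved these to $7.183$ and $8.497$, respectively. With release dates and many depots, Das et al.~\cite{DGKPS} obtained $13.728$. We are not aware of an earlier approximation scheme for the plane or for weighted trees, even with quasi-polynomial running time and a single depot.

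Here we give a PTAS for both spaces, with no restriction on the number of repairmen or depots. We allow weights, release dates and service times. If the metric space is a single point, then the problem is $P|r_j|\sum w_jC_j$. Hence, the result also extends the approximation schemes for identical parallel machines of Skutella and Woeginger~\cite{SW} and Afrati et al.~\cite{Afrati} to machines that have to travel to their jobs.

A dynamic program cannot follow an unbounded number of repairmen individually. Our algorithm avoids this in three steps.

First, we divide time into phases of rapidly growing length, with a shift as in~\cite{Sitters13}. The phases are linked by a dynamic program in~\cite{Sitters13} and by an initial approximate solution in~\cite{Sitters21}. We show that they can be solved greedily if a suitable penalty is charged for each job left to the next phase. A phase may then give up a small fraction of the weight. In the plane, this freedom reduces many depots to constantly many.

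Second, we cut the routes within a phase into short legs, and we constrain only the \emph{total} duration of legs of the same kind. A solution may then give some repairman far too much work on one leg. We show that the work can be redistributed so that, over many legs, nobody falls much behind.

Third, in the plane we need to describe an unbounded number of crossings with the boundary of a square in Arora's dissection~\cite{Arora}. Grouping consecutive crossings into equal bundles gives a description of $O(\log n)$ bits.

The last two steps are related to work on capacitated vehicle routing. Sitters~\cite{Sitters25} reduced the Euclidean version of that problem to covering all points by $m$ paths with common endpoints, and obtained a scheme with running time $n^{O(\log\log n)}$ in the plane. Friggstad et al.~\cite{FGMRS} have since given a PTAS for Euclidean capacitated vehicle routing. Our Lemma~\ref{lem:colored} concerns a version of the $m$-paths problem with several families of paths that compete for rewards. We claim no novelty for the case of one family covering all points. The bundles are a form of linear grouping~\cite{FL}, and other roundings of portal information appear in~\cite{DM,CA}.

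\subsection{Preliminaries}

\begin{definition}
An instance of the fleet TRP consists of a metric space with distance $d$, a list of $k$ repairmen, each with a depot, and $n$ jobs. Job $j$ has a location $x_j$, a weight $w_j$, a release date $r_j$ and a service time $p_j$. The repairmen are at their depots at time $0$, travel at unit speed and may wait. To serve job $j$, a repairman spends $p_j$ consecutive time units on it at $x_j$, starting no earlier than $r_j$. The service ends at the completion time $C_j$. The goal is to serve all jobs and minimize $\sum_j w_jC_j$.
\end{definition}

All input numbers, including coordinates and edge lengths, are non-negative integers written in binary. In a graph, jobs and depots are at vertices. Our proof works for any fixed power of the completion times.

\begin{theorem}\label{th:main}
For every fixed $\eps>0$ and every fixed integer $q\geqslant1$, there is a deterministic polynomial time $(1+\eps)$-approximation algorithm for the fleet TRP with objective $\sum_jw_jC_j^q$ in the Euclidean plane and on edge-weighted trees.
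\end{theorem}

A \emph{constant} may depend on $\eps$ and $q$, but not on $k$ or $n$. To \emph{guess} a value means to try all possibilities.

\subsection{The reward problem}

\begin{definition}
An instance of the reward problem consists of repairmen and jobs as above, a horizon $T>0$, and for each job a non-increasing function $\rho_j:[0,T]\to\mathbb R_{\geqslant0}$. At rational points, its values are rational and computable in polynomial time. A partial schedule serves a subset of the jobs. Let $\rho^*$ be the supremum of $\sum_{j\text{ served}}\rho_j(C_j)$ over the partial schedules that complete their jobs by time $T$.

An $(\alpha,\eta)$-solution is a partial schedule together with a rational \emph{nominal time} $\tau_j\in[0,T]$ for each served job, such that
\[
C_j\leqslant\tau_j+\eta T\ \text{ for all served $j$},\qquad\text{and}\qquad \sum_{j\text{ served}}\rho_j(\tau_j)\geqslant(1-\alpha)\rho^*.
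\]
\end{definition}

Theorem~\ref{th:main} follows from the next two theorems, which are proved in Sections~\ref{sec:reduction} and~\ref{sec:reward}.

\begin{theorem}\label{th:reduction}
Suppose that, in some class of metric spaces, an $(\eta,\eta)$-solution of the reward problem can be found in polynomial time for every fixed $\eta>0$. Then, for every fixed $q$, the fleet TRP with objective $\sum_jw_jC_j^q$ has a PTAS in this class.
\end{theorem}

\begin{theorem}\label{th:reward}
For every fixed $\eta>0$, one can find in polynomial time
\begin{enumerate}
\item[(i)] a $(0,\eta)$-solution on edge-weighted trees,
\item[(ii)] an $(\eta,\eta)$-solution in the Euclidean plane, and a $(0,\eta)$-solution if all depots coincide.
\end{enumerate}
\end{theorem}

\section{Reducing the fleet TRP to the reward problem}\label{sec:reduction}

Jobs that can be completed at time $0$ are served at once and removed. By integrality, all other completion times are at least $1$. Let $H$ be an integer of polynomial bit length that is at least $\max_jr_j+\sum_jp_j$ plus $n$ times the largest distance in the instance. A schedule without needless waiting or detours completes all jobs by time $H$. Fix an optimal schedule with completion times $C_j^*\in[1,H]$.

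\subsection{The algorithm}

Assume $\eps\leqslant1$, and let $K=\lceil6\cdot7^q/\eps\rceil$ and $\eta=(7\cdot2^K)^{-q}$. For a shift $h\in\{0,\dots,K-1\}$, define horizons and penalties
\[
T_i=2^{h+(i-1)K},\qquad P_i=(7T_i)^q\qquad(i\geqslant0).
\]
Then $T_0<1$, $\eta T_i\leqslant T_{i-1}$ and $\eta P_i=T_{i-1}^q$. Let $\Gamma$ be the smallest index with $T_\Gamma\geqslant H$, and let $U_0$ be the set of all jobs.

In phase $i=1,\dots,\Gamma$, we compute an $(\eta,\eta)$-solution for the jobs in $U_{i-1}$, with their original release dates, horizon $T_i$, and rewards
\[
\rho_j(t)=w_j\bigl(P_i-(t+5T_{i-1})^q\bigr).
\]
These rewards are non-negative on $[0,T_i]$. We execute the solution from time $4T_{i-1}$ on, and then every repairman returns to his depot. Let $U_i$ be the set of jobs that are still unserved. After the last phase, one repairman serves $U_\Gamma$, starting at time $4T_\Gamma$.

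Postponing a schedule does not violate release dates. In phase $i$, all repairmen are back by time $4T_{i-1}+2(1+\eta)T_i\leqslant4T_i$, so the phases fit together.

\subsection{The analysis}

A job served in phase $i$ completes by time $4T_{i-1}+\tau_j+\eta T_i\leqslant\tau_j+5T_{i-1}$. A job in $U_\Gamma$ completes by time $5T_\Gamma$. Let $W_i$ be the weight of $U_i$ and let
\[
A_i=\sum_{j\in U_{i-1}\setminus U_i}w_j(\tau_j+5T_{i-1})^q .
\]
The cost of our schedule is at most $A(h):=\sum_{i=1}^\Gamma A_i+P_\Gamma W_\Gamma$. We try all $h$ and return the schedule with the smallest value $A(h)$.

The next lemma shows that the penalty charged in one phase pays for the damage done to the next.

\begin{lemma}\label{lem:phase}
For $i=1,\dots,\Gamma$,
\[
A_i+P_iW_i\leqslant P_{i-1}W_{i-1}+\sum_{j:\,T_{i-1}<C_j^*\leqslant T_i}w_j(C_j^*+5T_{i-1})^q+\sum_{j:\,C_j^*>T_i}w_jP_i .
\]
\end{lemma}
\begin{proof}
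The reward of the solution found in phase $i$ is $P_i(W_{i-1}-W_i)-A_i$. Since $\rho^*\leqslant P_iW_{i-1}$, this reward is at least $\rho^*-\eta P_iW_{i-1}$. Hence,
\[
A_i+P_iW_i\leqslant (P_iW_{i-1}-\rho^*)+T_{i-1}^qW_{i-1}.
\]
Restrict the optimal schedule to the jobs $j\in U_{i-1}$ with $C_j^*\leqslant T_i$. Its reward is at most $\rho^*$, so
\[
P_iW_{i-1}-\rho^*\leqslant\sum_{j\in U_{i-1}:\,C_j^*\leqslant T_i}w_j(C_j^*+5T_{i-1})^q+\sum_{j\in U_{i-1}:\,C_j^*>T_i}w_jP_i .
\]
The jobs with $C_j^*\leqslant T_{i-1}$ contribute at most $(6T_{i-1})^qW_{i-1}$ to the first sum. The lemma follows from $6^q+1\leqslant7^q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:reduction}]
Let $\theta_j$ be the largest horizon $T_i$ that is smaller than $C_j^*$. It exists since $T_0<1$. We add the inequalities of Lemma~\ref{lem:phase} and use $P_0W_0=\sum_jw_jP_0$. This gives
\[
A(h)\leqslant\sum_jw_j\Bigl((C_j^*+5\theta_j)^q+\sum_{i\geqslant0:\,T_i<C_j^*}P_i\Bigr)
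\leqslant\sum_jw_j\bigl((C_j^*+5\theta_j)^q+2(7\theta_j)^q\bigr).
\]
For $x\in[0,1]$, convexity gives $(1+5x)^q+2(7x)^q\leqslant1+3\cdot7^qx$. Therefore,
\[
A(h)\leqslant\sum_jw_j(C_j^*)^q\bigl(1+3\cdot7^q\,\theta_j/C_j^*\bigr).
\]
As $h$ varies, $\theta_j$ runs through the $K$ largest powers of two below $C_j^*$. The average of $\theta_j/C_j^*$ is thus at most $2/K$, and the average of $A(h)$ is at most $1+\eps$ times the optimal cost. The algorithm solves $O(K+\log H)$ instances of the reward problem, each of polynomial size.
\end{proof}

\section{Approximating the reward problem}\label{sec:reward}

We scale times and distances so that $T=1$, and we discard jobs with $p_j>1$. Fix a constant $\delta\leqslant1/16$ for which $1/\sqrt\delta$ is an integer, and let
\[
\Delta=\delta^2,\qquad u=\delta^3 .
\]
Our solutions will satisfy $C_j\leqslant\tau_j+O(\sqrt\delta)$, where the hidden constant is absolute. Theorem~\ref{th:reward} follows by taking $\delta$ small enough.

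\subsection{Restricting the solution space}\label{sec:routes}

A \emph{path} consists of a first point, a sequence of jobs and a last point. Its \emph{duration} is its travel time plus its service time. Waiting is not counted. A \emph{loop at $a$} is a path from $a$ to $a$.

\begin{definition}
A timetable is a sequence $0=t_0\leqslant t_1\leqslant\dots\leqslant t_\ell\leqslant1$ of multiples of $u$, with $\ell\leqslant4/\Delta$. Its $i$-th leg runs from $t_{i-1}$ to $t_i$. Job $j$ is ready for this leg if $r_j\leqslant t_{i-1}+\Delta$. A job served on this leg gets the nominal time $\tau_j=\max\{0,t_i-\Delta\}$.
\end{definition}

A repairman may overrun single legs, as long as the overruns do not add up.

\begin{lemma}\label{lem:execute}
Suppose a repairman has a timetable and, for each leg, a path that serves only ready jobs. The first path starts within distance $u$ of his depot, and every other path starts where the previous one ends. If, for all $h\leqslant i$, the paths of legs $h,\dots,i$ have total duration at most $t_i-t_{h-1}+\xi$, then he can serve these jobs with $C_j\leqslant\tau_j+2\Delta+\xi$.
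\end{lemma}
\begin{proof}
Start the first leg at time $\Delta\geqslant u$. Start each later leg $i$ at time $t_{i-1}+\Delta$ or at the end of leg $i-1$, whichever is later. All release dates are respected. Given $i$, let $h\leqslant i$ be the last leg that starts exactly at $t_{h-1}+\Delta$. There is no waiting after that moment until leg $i$ ends. So leg $i$ ends by time $t_i+\Delta+\xi$.
\end{proof}

Next, we round positions. Every point $x$ is given a \emph{station} $\st(x)$ at distance at most $u$. In the plane, $\st(x)$ is the nearest point of the grid $u\mathbb Z^2$, with a fixed rule for ties. In a tree, we choose a root, the stations are the points whose depth is a multiple of $u$, and $\st(x)$ is the nearest station among the ancestors of $x$. A point counts as its own ancestor and descendant.

\begin{definition}
A route is a timetable together with stations $a_0,\dots,a_\ell$, in which every leg is marked as fixed or moving. A leg from $(a,t)=(a_{i-1},t_{i-1})$ to $(b,t')=(a_i,t_i)$ has allowance $\lambda=t'-t+3u$.
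\begin{itemize}
\item A fixed leg has $a=b$, and this station is its base. Job $j$ is eligible for the leg if it is ready, $\st(x_j)=a$ and $p_j\leqslant t'-t+u$.
\item A moving leg has $t'-t\leqslant\Delta$ and $d(a,b)\leqslant\lambda$. In the plane, its base is $a$. In a tree, one of $a,b$ must be an ancestor of the other, and that ancestor is the base. Job $j$ is eligible for the leg if it is ready, $p_j\leqslant\Delta$, and $x_j$ is within distance $2\Delta$ of the base. In a tree, $x_j$ must also be a descendant of the base.
\end{itemize}
\end{definition}

A fixed leg can serve any one eligible job within its allowance. A moving leg has $\lambda+u\leqslant\Delta+4u\leqslant2\Delta$.

\begin{lemma}\label{lem:routes}
Take a partial schedule that completes its jobs by time $1$. Each repairman can be given a route that starts at the station of his depot, and a path for each leg, with the following properties. Each path joins the two stations of its leg, has duration at most the allowance, and serves only eligible jobs. A fixed leg serves one job. The same jobs are served as in the schedule, and $\tau_j\leqslant C_j$ for each of them.
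\end{lemma}
\begin{proof}
Cut the activities of a repairman in $[0,1]$ at the multiples of $\Delta$. If a multiple falls strictly inside a service, then cut just before and just after that service instead. These services become the fixed legs. Every other piece lies between two consecutive multiples of $\Delta$ and becomes a moving leg. There are at most $2/\Delta$ pieces. In a tree, cut each moving piece once more, at a point closest to the root and not during a service. Then one end of each moving piece is an ancestor of the whole piece.

Replace a cut at point $x$ and time $y$ by $(\st(x),\lfloor y/u\rfloor u)$. A piece from time $y$ to time $y'$ gives a path of duration at most $y'-y+2u\leqslant t'-t+3u$. On a moving leg, every job is within distance $\Delta+u$ of the base and is served within $[t,t+\Delta]$, while $t'\leqslant t+\Delta$. On a fixed leg, the job starts in $[t,t+u)$ and completes in $[t',t'+u)$. In both cases the jobs are eligible and complete no earlier than $t'-\Delta$.
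\end{proof}

As the rewards are non-increasing, passing to nominal times loses no reward. The last lemma of this subsection cuts a long path in a small region into portions that can be handed to other repairmen.

\begin{lemma}\label{lem:chop}
Consider a path from $a$ to $b$ of duration $z$. Suppose that $b$ and all its jobs are within distance $2\Delta$ of $a$, and that its service times are at most $\Delta$. Then its jobs can be served by one path from $a$ to $b$ and at most $2z/\delta$ loops at $a$. Each of these has duration at most $2\delta$, and their total duration is at most $(1+8\delta)z$.
\end{lemma}
\begin{proof}
Measure time from the start of the path. If some job completes at time $\delta$ or later, let $j$ be the first one. It completes by time $\delta+5\Delta$. Make a loop by returning to $a$ after $j$, and let the path go from $a$ directly to the successor of $j$. The loop has duration at most $\delta+7\Delta\leqslant2\delta$. The duration of the path decreases by at least $\delta-2\Delta\geqslant\delta/2$, and the total duration increases by at most $4\Delta$.

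Repeat this as long as possible. There are at most $2z/\delta$ steps, so the total increase is at most $8\Delta z/\delta=8\delta z$. The final path has duration at most $\delta+4\Delta\leqslant2\delta$.
\end{proof}

\subsection{Edge-weighted tree}\label{sec:tree}

Let the tree have $\nu$ vertices and let $\sigma=u/(n(\nu+1))$. Round all edge lengths and service times down to multiples of $\sigma$. This does not decrease $\rho^*$. A repairman who goes directly from job to job traverses at most $n\nu$ edges, so restoring the true values at the end delays him by at most $u$. Delete the edges longer than $1$ and treat the components separately. Contract edges of length zero and subdivide the others into edges of length $\sigma$. The tree still has polynomial size, and all stations are now vertices.

The \emph{spine} of a leg is the tree path between its two stations, and its lower end is the \emph{foot}. The \emph{color} of a leg consists of its index $i$ in the route, its times $t,t'$, its mark (fixed or moving), its base, the length of its spine, and its direction (up or down). The foot is not part of the color, since one base may have many possible feet. Eligibility and nominal times depend only on the color. All legs of a moving color $c$ have the same \emph{slack} $e_c=\lambda-d(a,b)\in[0,2\Delta]$.

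A \emph{plan} consists of
\begin{itemize}
\item a route for every repairman, starting at the station of his depot,
\item an assignment of some of the jobs to colors for which they are eligible,
\item for each moving color $c$, a set $Y_c$ of edges that lie below the base and within distance $2\Delta$ of it.
\end{itemize}
Its reward is the sum of $\rho_j(\tau_j)$ over the assigned jobs. A \emph{cluster} of a moving color $c$ is a component of the forest with edge set $Y_c$ that contains a job of color $c$. It may be a single vertex. Its \emph{top} is its vertex closest to the root. Its \emph{size} is twice its length plus the service times of its jobs of color $c$. For a descendant $v$ of the base, let $m_c(v)$ be the number of legs of color $c$ with their foot in the subtree of $v$. These are the legs of color $c$ whose spine contains $v$. The plan is \emph{feasible} if
\begin{enumerate}
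\item[(a)] each fixed color has at least as many legs as jobs,
\item[(b)] $m_c(v)\geqslant1$ whenever $v$ is the top of a cluster of color $c$,
\item[(c)] for each moving color $c$ and each descendant $v$ of its base, the clusters of color $c$ with their top in the subtree of $v$ have total size at most $e_cm_c(v)$.
\end{enumerate}
Note that a plan does not say which repairman serves a job.

\begin{lemma}\label{lem:plan}
A feasible plan with reward at least $\rho^*$ can be found in polynomial time.
\end{lemma}
\begin{proof}
We first turn any partial schedule into a feasible plan with at least the same reward. Apply Lemma~\ref{lem:routes} and give each job the color of its leg. Then (a) holds. For a moving leg $g$, let $Y_g$ be the set of edges on the tree paths from its jobs to its spine. The path of $g$ traverses the spine, and it traverses every edge of $Y_g$ at least twice. So twice the length of $Y_g$, plus the service time on $g$, is at most the slack. Let $Y_c$ be the union of the sets $Y_g$ of color $c$.

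If a cluster contains a job of $g$ or an edge of $Y_g$, then it contains a vertex of the spine of $g$. The foot of $g$ then lies below the top of the cluster. This gives (b). It also shows that only the $m_c(v)$ legs with their foot below $v$ contribute to clusters with their top below $v$, which gives (c).

It remains to find a feasible plan of maximum reward. View each repairman as a leg of index $0$ that ends at time $0$ at the station of his depot. A collection of legs can be linked into routes if and only if the following \emph{linking condition} holds for all stations $a$, times $t$ and indices $i\geqslant1$: the number of legs of index $i$ starting at $(a,t)$ is at most the number of legs of index $i-1$ ending there.

Call a color \emph{active} at $v$ if its base is an ancestor of $v$ within distance $2\Delta$. Only constantly many colors are active at $v$. We run a dynamic program from the leaves to the root. A state at $v$ describes the part of the plan in the subtree of $v$. For each active color, it contains
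\begin{itemize}
\item the number of legs with their foot in the subtree,
\item for a fixed color, the number of jobs assigned to it,
\item for a moving color, the size of the component containing $v$, whether this component contains a job of the color, and the total size of the other clusters.
\end{itemize}
Sizes are polynomially bounded multiples of $\sigma$, so the number of states is polynomial. For each state we keep the largest reward.

To process $v$, we merge the tables of its children one at a time and then assign the jobs at $v$ one at a time. For each active color $c$, we then choose the number of legs with foot $v$ and decide whether the edge above $v$ is in $Y_c$. If it is not, the component of $v$ is finished and we check (b) for it. Now (c) can be checked at $v$. If $v$ is a station, then we also know the number of legs of each color with base $v$ or foot $v$. So we can check the linking condition at $v$, and (a) for the colors with base $v$. These colors are then removed from the state. In this way every condition is checked at some vertex, and the table of the root gives an optimal plan.
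\end{proof}

We use the rounding theorem of Lenstra, Shmoys and Tardos~\cite{LST} in the following form. \emph{Suppose items of size at most $s$ are assigned fractionally to machines. In polynomial time, each item can be assigned entirely to a machine that had a positive fraction of it, such that no load increases by more than $s$.}

\begin{lemma}\label{lem:treeround}
Given a feasible plan, one can find in polynomial time a schedule for its assigned jobs with $C_j\leqslant\tau_j+O(\sqrt\delta)$.
\end{lemma}
\begin{proof}
By (a), the jobs of a fixed color can be given to distinct legs of that color. Traverse each cluster depth first from its top and apply Lemma~\ref{lem:chop}. This gives loops at the top, each of duration at most $2\delta$, with total duration at most $1+8\delta$ times the size of the cluster. A loop of color $c$ at $v$ can be inserted into any of the $m_c(v)\geqslant1$ legs whose spine contains $v$.

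Give each leg of color $c$ the capacity $(1+8\delta)e_c\leqslant e_c+16u$. Assign the loops fractionally to legs, in order of decreasing depth. When a loop at $v$ is considered, the capacity of the legs through $v$ has been used only by loops in the subtree of $v$. By (c), enough capacity is left. After this, every leg has fractional duration at most $t'-t+19u$. Since a route has at most $4/\Delta$ legs, any legs $h,\dots,i$ of a route have total fractional duration at most
\begin{equation}\label{eq:fractional}
t_i-t_{h-1}+76\delta .
\end{equation}

Rounding for each leg separately would lose too much. Instead, we divide every route into at most $1+1/\sqrt\delta$ \emph{blocks}, by grouping the legs whose starting times $t$ have the same value $\lfloor t/\sqrt\delta\rfloor$. Apply the rounding theorem with the loops as items and the blocks as machines. Within its block, a loop is inserted into a leg that had a positive fraction of it.

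The loops in a block have fractional duration at most $\sqrt\delta+\Delta+76\delta$, and rounding adds at most $2\delta$. Now consider legs $h,\dots,i$ of a route. The blocks that lie entirely in this range add at most $2\delta(1+1/\sqrt\delta)$ to~\eqref{eq:fractional}. At most two other blocks meet the range, and all their loops together have duration $O(\sqrt\delta)$. So Lemma~\ref{lem:execute} applies with $\xi=O(\sqrt\delta)$.
\end{proof}

Lemmas~\ref{lem:plan} and~\ref{lem:treeround} prove Theorem~\ref{th:reward}(i).

\subsection{Euclidean plane}\label{sec:plane}

\paragraph{Bounding the region.}
We use the shifting technique of Hochbaum and Maass~\cite{HM}. Let $D=\lceil6/\eta\rceil$. For $h\in\{0,\dots,D-1\}$, draw the horizontal and vertical lines whose coordinate is $h$ modulo $D$, and delete all jobs within distance $1$ of a line. Each job is deleted for at most six values of $h$. Hence, any schedule keeps a fraction $1-\eta$ of its reward for some $h$, and we guess this $h$. A remaining job can be reached within the horizon only from depots in its own square, so the squares are independent instances. If all depots coincide, then we skip this step, since all reachable jobs lie in a square of side $2$.

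It is therefore enough to find a $(0,\eta)$-solution when all jobs and depots lie in a square of constant side. Only constantly many stations are within distance $2$ of the square, so only constantly many routes are relevant. For each route $\pi$, we guess the number $m_\pi$ of repairmen who get this route in Lemma~\ref{lem:routes}. We discard a guess if more routes start at some station $a$ than there are repairmen whose depot has station $a$. The number of guesses is polynomial.

In this subsection, a \emph{color} $c$ is a pair of a route $\pi$ with $m_\pi\geqslant1$ and a leg of $\pi$. It has stations $a_c,b_c$, allowance $\lambda_c$ and multiplicity $m_c=m_\pi$. The number $\kappa$ of colors is constant. A \emph{colored solution} assigns some of the jobs to colors for which they are eligible, with at most $m_c$ jobs for each fixed color $c$. For each moving color $c$, it has $m_c$ paths from $a_c$ to $b_c$ that together serve the jobs of that color. Its reward is again the sum of $\rho_j(\tau_j)$. We call it \emph{feasible} if, for each moving color, the paths have total duration at most $m_c\lambda_c$. By Lemma~\ref{lem:routes}, some guess has a feasible colored solution with reward at least $\rho^*$.

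\begin{lemma}\label{lem:colored}
In polynomial time, one can find a colored solution that has at least the reward of every feasible colored solution, and in which the paths of each moving color $c$ have total duration at most $m_c(\lambda_c+u)$.
\end{lemma}

We first show how this lemma gives Theorem~\ref{th:reward}(ii).

\paragraph{Dividing the work.}
Apply Lemma~\ref{lem:chop} to every path of a moving color $c$. The paths have total duration at most $2\Delta m_c$. So we get at most $4\delta m_c\leqslant m_c$ loops, and the total duration grows by at most $16um_c$. Put each loop in front of a different path. We again have $m_c$ paths from $a_c$ to $b_c$. Now each has duration at most $4\delta$, and their average duration is at most $t'-t+20u$.

Consider the $m_\pi$ repairmen of one route, and hand out the legs in order. On a fixed leg, each repairman gets at most one job, and we count the full allowance as his work. On a moving leg, we sort the repairmen by increasing work so far and the paths by decreasing duration, and match them in this order.

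We claim that the work of any two repairmen always differs by at most $4\delta$. Indeed, after a moving leg, their difference is the sum of the old difference and the difference of their new paths. These two numbers have opposite signs and absolute value at most $4\delta$. It follows that each repairman is always within $4\delta$ of the average. His work on legs $h,\dots,i$ is therefore at most
\[
t_i-t_{h-1}+20u\cdot4/\Delta+8\delta=t_i-t_{h-1}+88\delta ,
\]
and Lemma~\ref{lem:execute} gives the required schedule. The rest of this subsection proves Lemma~\ref{lem:colored}.

\paragraph{Rounding and dissection.}
Let $\sigma=u/(20n)$. Move all jobs and stations to the nearest point of $\sigma\mathbb Z^2$, and round the service times down to multiples of $\sigma$. Eligibility and rewards are kept as they were. The paths of color $c$ consist of at most $n+m_c$ segments, so their total duration changes by at most $(3n+2m_c)\sigma\leqslant um_c/4$. It is thus enough to find paths of total duration at most $m_c(\lambda_c+3u/4)$ in the rounded instance. We rescale by $1/\sigma$ and write
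\[
B_c=m_c(\lambda_c+3u/4)/\sigma=O(nk).
\]
After a translation, all points lie in $\{0,\dots,\Lambda-1\}^2$, where $\Lambda=O(n)$ is a power of two and $\Lambda\geqslant2$.

For a shift $(s_1,s_2)\in\{0,\dots,\Lambda-1\}^2$, take the square of side $2\Lambda$ with lower left corner $(-s_1-\frac12,-s_2-\frac12)$. Divide it recursively into four children, down to unit squares. The integer points are the centers of the unit squares. Let $\mu_0$ be the smallest power of two that is at least $200\kappa/u$, and let $\mu$ be the smallest power of two that is at least $\mu_0\log_2\Lambda$. Every square $S$ gets $\mu_S$ equally spaced \emph{portals} on its boundary, numbered from its lower left corner. We take $\mu_S=\mu_0$ for unit squares and $\mu_S=\mu=O(\log n)$ for the others.

Storing an arbitrary number of crossings at each portal would need too many states. A vector of non-negative integers on the portals of $S$ is called \emph{bundled} if its sum $F$ is at most $n+k$ and it can be obtained as follows. Divide $F$ units into bundles of $\lceil F/\mu_S\rceil$ units, where the last bundle may be smaller, and place the bundles on the portals in non-decreasing order. The zero vector is bundled too. There are at most $\mu_S$ bundles, so there are at most $(n+k+1)4^{\mu_S}$ bundled vectors. This is a polynomial number.

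\begin{lemma}\label{lem:bundle}
Consider $F\leqslant n+k$ points on the boundary of a square $S$ with perimeter $L$. They can be moved along the boundary to portals, over a total distance of at most $2FL/\mu_S$, such that the numbers of points at the portals form a bundled vector.
\end{lemma}
\begin{proof}
Assume $F\geqslant1$. Sort the points along the boundary and form bundles of $g=\lceil F/\mu_S\rceil$ consecutive points. Move each point to the first point of its bundle. The bundles span non-overlapping parts of the boundary, so this costs at most $(g-1)L\leqslant FL/\mu_S$. Then move each bundle back to the preceding portal. This costs at most $L/\mu_S$ per point.
\end{proof}

\paragraph{Structure theorem.}
We define a directed graph $G_S$ for each square $S$. If $S$ is a unit square, then $G_S$ is the complete directed graph, with loops, on the portals and the center of $S$. Arc lengths are Euclidean distances, rounded up to multiples of $1/\mu$.

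If $S$ is larger, then we take the union of the boundaries of its four children. We put vertices at their corners and at the positions of all portals of $S$ and its children, and we replace each resulting edge by two opposite arcs. Each of these portals is a vertex of its own, joined to the vertex at its position by two opposite arcs of length zero.

Let $G$ be the union of all these graphs. Here $G_S$ shares the portals of $S$ with the graph of its parent, and no other vertices are identified. Every $G_S$ has $O(\log n)$ arcs, and all arc lengths are multiples of $1/\mu$.

A \emph{flow solution} consists of an assignment of jobs as in a colored solution and, for each moving color $c$, a non-negative integer flow $f_c$ in $G$ such that
\begin{enumerate}
\item[(1)] $f_c$ sends $m_c$ units from the center $a_c$ to the center $b_c$, or is a circulation if $a_c=b_c$,
\item[(2)] the arcs used by $f_c$, together with the vertex $a_c$ and the centers that hold a job of color $c$, form a weakly connected graph,
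\item[(3)] the length of $f_c$ plus the service time of color $c$ is at most $B_c$.
\end{enumerate}
A flow solution gives the paths that we need. To see this, add $m_c$ arcs from $b_c$ to $a_c$, take an Euler tour, and remove the added arcs. This leaves $m_c$ walks from $a_c$ to $b_c$ that visit all jobs of color $c$. No arc is shorter than the distance between its ends, so the walks can be shortcut in the plane.

For a portal $v$ of $S$, let $\mathrm{in}_c^S(v)$ be the flow of color $c$ on the arcs of $G_S$ with tail $v$. Let $\mathrm{out}_c^S(v)$ be the flow on the arcs of $G_S$ with head $v$. A flow solution is \emph{bundled} if all vectors $\mathrm{in}_c^S$ and $\mathrm{out}_c^S$ are bundled, and those of the root square are zero.

\begin{lemma}\label{lem:structure}
For every feasible colored solution, there is a shift for which a bundled flow solution with the same assignment of jobs exists.
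\end{lemma}
\begin{proof}
Fix a moving color and consider its paths in the rounded instance. Each of their segments passes through a monotone sequence of unit squares in which consecutive squares share a side. If a segment passes through a corner, we insert a visit of length zero to an adjacent square. Call a step from one unit square to the next a \emph{crossing}. The number of crossings of a segment equals its $\ell_1$-length, which is at most $\sqrt2$ times its length.

A segment enters each square at most once and leaves it at most once, and there are at most $n+k$ segments. For each square $S$, apply Lemma~\ref{lem:bundle} to the crossings that enter $S$, and separately to those that leave $S$. This is done independently for all squares.

We now route the paths in $G$. A crossing at a point $z$ leaves a chain of squares $S_0\subset\dots\subset S_h$ and enters a chain $S'_h\supset\dots\supset S'_0$. Here $S_0,S'_0$ are unit squares and $S_h,S'_h$ are siblings. The crossing has been given a portal on each of these squares, and we visit those portals in this order. Two consecutive portals can be joined by following the boundary of the first square back to $z$, and then the boundary of the second square. Both boundaries lie in one graph $G_S$: that of the larger square, or that of the common parent. We use a shortest path in this graph. Inside a unit square, we use the direct arc from the entry portal or center to the exit portal or center.

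The resulting flow satisfies (1) and (2). Its vectors $\mathrm{in}_c^S$ and $\mathrm{out}_c^S$ are those of Lemma~\ref{lem:bundle}. By the triangle inequality, the length grows by at most twice the total distance moved in that lemma. Rounding the arc lengths adds at most $2/\mu$ per crossing.

Choose the shift uniformly at random. For $2^h\leqslant\Lambda$, a given crossing leaves a square of side $2^h$ with probability $2^{-h}$. In that case it is counted for two squares of perimeter $4\cdot2^h$, and its share of the bound on the increase is $2\cdot2\cdot2\cdot4\cdot2^h/\mu_S=32\cdot2^h/\mu_S$. Its expected share over all levels is at most
\[
\frac{32}{\mu_0}+\frac{32\log_2\Lambda}{\mu}+\frac2\mu\leqslant\frac{66}{\mu_0}.
\]
Hence, the relative increase in length of one color is bounded by a non-negative random variable with mean at most $66\sqrt2/\mu_0<100/\mu_0$. For some shift, the sum of these variables over all colors is at most $100\kappa/\mu_0\leqslant u/2$.

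In the rounded instance, color $c$ has duration at most $m_c(\lambda_c+u/4)/\sigma\leqslant m_c/\sigma$. For this shift, it grows by at most $um_c/(2\sigma)$, which gives (3).
\end{proof}

\paragraph{Dynamic programming.}
Connectivity is handled by the following theorem of Bodlaender, Cygan, Kratsch and Nederlof~\cite{BCKN}. Say that two partitions of a set $Z$ \emph{connect} if their finest common coarsening is $\{Z\}$.

\begin{lemma}[\cite{BCKN}]\label{lem:rank}
Given a list of partitions of $Z$, each with a value, one can compute a sublist with at most $2^{|Z|}$ entries and the following property. If a partition $\mathcal Q$ connects with an entry of the list, then it connects with an entry of the sublist of at least the same value. The running time is $2^{O(|Z|)}$ times a polynomial in the size of the list.
\end{lemma}

We combine the conditions (2) of all colors in one undirected graph $X$. It is the disjoint union of the graphs in (2), with an extra vertex $*$ that is joined to the copy of $a_c$ in each color $c$. Then (2) holds for all colors if and only if $X$ is connected.

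A \emph{partial solution} for a square $S$ assigns jobs located in $S$ and specifies the flows on the graphs of $S$ and its descendants. It must satisfy the flow conditions (1) at all vertices of these graphs other than the portals of $S$. Its \emph{signature} consists of
\begin{itemize}
\item for each moving color, the vectors $\mathrm{in}_c^S$ and $\mathrm{out}_c^S$, which must be bundled,
\item for each moving color, the length plus service time used, which must be at most $B_c$,
\item for each fixed color, the number of assigned jobs, which must be at most $m_c$.
\end{itemize}
There are polynomially many signatures. The signature determines a set $Z$ of $O(\log n)$ \emph{terminals}. These are $*$ and the pairs $(c,v)$ for which $v$ is a portal of $S$ with $\mathrm{in}_c^S(v)+\mathrm{out}_c^S(v)>0$. We require that every component of the part of $X$ given by the partial solution contains a terminal. These components define a partition of $Z$.

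For each shift, we process the squares bottom up. The candidates for a square $S$ are generated by making the following choices in all possible ways.
\begin{enumerate}
\item If $S$ has children, choose a stored partial solution for each child. If $S$ is a unit square, choose the set of colors that get a job in $S$, the service time of each moving color, and the number of jobs of each fixed color. Take an assignment of maximum reward with these values. It is found by a dynamic program that adds the jobs in $S$ one at a time.
\item For each moving color, choose bundled vectors $\mathrm{in}_c^S$ and $\mathrm{out}_c^S$ and a set of arcs of $G_S$. Take a shortest integer flow on $G_S$ that uses exactly these arcs, has these vectors, and gives the required balance at all vertices other than the portals of $S$. If we split each portal of $S$ into a source and a sink, then this is a minimum cost flow problem with lower bounds $1$.
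\end{enumerate}
We discard the candidates that violate a requirement above. For each signature, we apply Lemma~\ref{lem:rank} to the partitions of the candidates, with their rewards as values, and store the candidates that remain. There are $O(\Lambda^2)$ shifts and squares, and $G_S$ has $2^{O(\log n)}$ sets of arcs. So the running time is polynomial.

A stored partial solution for the root square with zero vectors has $Z=\{*\}$ and is a flow solution. We return the best one over all shifts.

For correctness, take any bundled flow solution and modify it in the order in which the squares are processed. When we reach $S$, its restrictions to the children of $S$ are stored partial solutions. Replace its flows on $G_S$ by the shortest flows found in step~2 for the same arcs and vectors. If $S$ is a unit square, also replace its assignment in $S$ by the one found in step~1. This leaves $X$ unchanged, increases no length and loses no reward. The restriction to $S$ is now a candidate.

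The part of $X$ outside this candidate, together with the terminals, induces a partition $\mathcal Q$ of $Z$. Since $X$ is connected, each component of this part contains a terminal, and $\mathcal Q$ connects with the partition of the candidate. By Lemma~\ref{lem:rank}, we can replace the candidate by a stored one with the same signature and at least the same reward, such that $X$ stays connected. The signature guarantees that all other conditions still hold, and the vectors of the unprocessed squares do not change. We end with a stored solution for the root square that has at least the original reward.

Together with Lemma~\ref{lem:structure}, this proves Lemma~\ref{lem:colored}. The proofs of Theorem~\ref{th:reward} and Theorem~\ref{th:main} are complete.

\section{Generalizations and variants}

\paragraph{Min-max objectives.}
A $(0,\eta)$-solution loses no reward, so it can be used when all jobs must meet a deadline. In the min-max multiple TSP, $k$ closed tours from a common depot have to cover all points, and the longest tour is to be minimized. A PTAS was given by Monroe and Mount~\cite{MM} for the Euclidean problem with constant $k$, and by Becker and Paul~\cite{BP} for trees.

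\begin{corollary}
With $k$ part of the input, there is a PTAS for the min-max multiple TSP in the Euclidean plane. There is also a PTAS for minimizing $\max_jC_j$ in the plane with one depot, and on trees with arbitrary depots. Release dates and service times are allowed.
\end{corollary}
\begin{proof}
Try the horizons $T=1,\,1+\eta,\,(1+\eta)^2,\dots$ in this order. For $\max_jC_j$, let $\rho_j(t)=1$ on $[0,T]$. For closed tours from a depot $o$, let $\rho_j(t)=1$ if $t+d(x_j,o)\leqslant T$, and $\rho_j(t)=0$ otherwise. Stop when the $(0,\eta)$-solution has reward $n$. This happens at the latest when $T$ is at least the optimum. The solution then completes all jobs, or all tours, by time $(1+\eta)T$.
\end{proof}

\paragraph{Other metric spaces.}
For the following spaces we obtain only quasi-polynomial running time. The proof counts partial routes of each rounded type, as is done for capacitated routing in~\cite{DM,JS}.

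\begin{theorem}
For graphs that exclude a fixed minor, and for finite metrics of fixed doubling dimension, there is a randomized quasi-polynomial time algorithm for the fleet TRP with expected cost at most $1+\eps$ times the optimum.
\end{theorem}
\begin{proof}
The inequality of Lemma~\ref{lem:phase} is linear. So the proof of Theorem~\ref{th:reduction} remains valid in expectation if the reward guarantee holds in expectation. Let $T=1$, and let $N$ be the total number of vertices, jobs and repairmen.

We first find a $(0,\eta)$-solution in a graph of treewidth polylogarithmic in $N$. Round lengths and service times down to multiples of $\sigma$, as in Section~\ref{sec:tree}. Write the schedule of each repairman as a polynomially long sequence of \emph{actions}: a start at his depot, followed by edge traversals and services. Mark his last action as final. Cut the sequence at the multiples of $\Delta$ as in Lemma~\ref{lem:routes}, but treat edge traversals like services and use no stations. This gives a timetable in which leg $i$ has duration at most $t_i-t_{i-1}+u$, all jobs are ready, and $\tau_j\leqslant C_j$. Label each action with its timetable and leg.

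Take a binary tree decomposition of polylogarithmic width and depth $O(\log N)$; see~\cite{BH}. Assign every edge, job and repairman to a node whose bag contains its endpoints, location or depot. The \emph{runs} of a node are the maximal sequences of consecutive actions assigned to its subtree. A run begins with a start action or at a vertex of the bag, and it ends with a final action or at a vertex of the bag. The \emph{type} of a run records these two ends, its timetable, its first and last leg, and its duration in each leg. Two runs can be concatenated if their timetables and the ends to be joined agree, and the leg index does not decrease.

The runs of a node are obtained from those of its children and from its own actions by $O(\log N)$ rounds of pairwise concatenations. Whenever a run is created, we round its non-zero durations up to the form $\sigma(1+\zeta)^i$. An action takes part in $O(\log^2N)$ roundings. So, for a suitable $\zeta=\Theta(u/\log^2N)$, the duration of a leg is overestimated by at most $u$, and the number of types is polylogarithmic.

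A state of the dynamic program gives the number of runs of each type and stores the maximum reward. At a node, we add up the states of the children and insert the actions of the node one at a time, each job and each start at most once. A job may only get the label of a leg for which it is ready. In each round, we guess the number of concatenations for each pair of types. A state is passed to the parent if all open ends lie in the parent's bag. At the root, we accept a state if all its runs go from a start action to a final action and have rounded duration at most $t_i-t_{i-1}+2u$ in each leg $i$. This takes quasi-polynomial time, and Lemma~\ref{lem:execute} applies with $\xi=8\delta$.

Now we use two embedding theorems. For a graph that excludes a fixed minor and any $\beta\in(0,1)$, Le~\cite{Le} shows how to sample in polynomial time a graph of treewidth $O(\log N/\beta)$ whose distances $d'$ satisfy $d'\geqslant d$ and $\mathbb E[d']\leqslant(1+\beta)d$. Talwar~\cite{Talwar} shows the same for metrics of fixed doubling dimension, with treewidth $(\log\Phi/\beta)^{O(1)}$, where $\Phi$ is the aspect ratio. We can make $\Phi$ polynomial: treat the components of the relation $d\leqslant1$ separately, and move all points to a net of spacing $\eta/n$. This delays the jobs by $O(\eta)$.

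Take $\beta=\eta^2$. By Markov's inequality, the embedding delays a given repairman by more than $\eta$ with probability at most $\eta$. Dropping these repairmen loses at most a fraction $\eta$ of the reward in expectation. The other jobs are delayed by at most some $\xi=O(\eta)$ in total. We solve the sampled instance with horizon $1+\xi$ and rewards $\rho_j(\max\{0,t-\xi\})$. Since $d'\geqslant d$, this gives an $(\eta,O(\eta))$-solution, in expectation, for the original instance.
\end{proof}

\subsection{Open problems}

\paragraph{Higher dimensions and planar graphs.}
Is there a polynomial time scheme in $\mathbb R^3$, or on planar graphs? Lemma~\ref{lem:bundle} uses that the boundary of a square is one-dimensional. On planar graphs there is a second difficulty. The number of routes is not constant, and the work of a leg does not split into a spine and movable loops as it does on a tree.

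\paragraph{Running time and speeds.}
The exponent of our running time grows very quickly with $1/\eps$. We do not know whether it can be made independent of $\eps$, as it can for one repairman~\cite{SD}. We also leave open the case of repairmen with arbitrary different speeds.

\paragraph{General metrics.}
Our results do not improve the ratios of~\cite{PS} for general metric spaces. Is a fleet harder to approximate there than a single repairman?

\end{document}
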